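\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
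\newcommand{\ddt}{\frac{d}{dt}}
\allowdisplaybreaks

\title[Regularity of the VPB system by vector fields]{An Elementary Proof of Global Regularity for the Non-Cutoff Vlasov-Poisson-Boltzmann System with Soft Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deng's theorem [arXiv:2112.08059] on the smoothing of near-Maxwellian solutions to the two-species non-cutoff Vlasov-Poisson-Boltzmann system in $\R^3$, for soft potentials and all $0<s<1$. Derivatives are gained with two first-order vector fields, and uniformity in time comes from an $L^2$ estimate. No pseudo-differential calculus and no earlier existence or decay theorem is used. The data need only be small in one fixed weighted $H^2$ norm, and the $L^1_x$ assumptions are removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Vlasov-Poisson-Boltzmann (VPB) system governs a dilute gas of ions and electrons which interact by collisions and through their own electric field. For non-cutoff soft potentials, Deng \cite[Theorem 1.1]{Deng} showed that small perturbations of a Maxwellian with enough velocity decay become smooth instantly, with bounds uniform for large time. His argument combines Weyl calculus with an extension of the global existence and decay theory of Duan-Liu \cite{DL}. In this paper we derive the theorem, under weaker hypotheses, from three standard estimates on the collision operator in the velocity variable.

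\subsection{Equations}
The densities $F_\pm(t,x,v)$, with $x,v\in\R^3$, satisfy
\begin{equation}\label{vpb}
\begin{gathered}
\pa_tF_\pm+v\cdot\na_xF_\pm\pm E\cdot\na_vF_\pm=Q(F_++F_-,F_\pm),\\
E=-\na_x\phi,\qquad-\Delta_x\phi=\int_{\R^3}(F_+-F_-)\,dv,
\end{gathered}
\end{equation}
where $\phi$ vanishes at infinity. The collision operator is
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)(F'_*G'-F_*G)\,d\sigma dv_*,
\]
with primes and stars denoting evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]

\subsection{Collision Kernel}
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. We take $B=|v-v_*|^\gamma b(\cos\theta)$, supported in $0<\theta\le\pi/2$, with
\begin{equation}\label{kernel}
\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad0<s<1,\qquad\max\{-3,-\tfrac32-2s\}<\gamma\le-2s.
\end{equation}
This is the range of \cite{Deng}. The condition $\gamma>-3$ is needed to define $Q$ and appears there in Theorem 3.1.

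Global solutions of the VPB system near a Maxwellian go back to Guo \cite{Guo02} for hard spheres. Duan-Liu \cite{DL} treated non-cutoff soft potentials with $s\ge1/2$, building on the sharp collision estimates of Gressman-Strain \cite{GS} and Alexandre-Morimoto-Ukai-Xu-Yang \cite{AMUXY12}. For the Vlasov-Poisson-Landau system, Guo \cite{Guo12} introduced the weight $e^{\pm\phi}$. Wang \cite{Wang} then observed that the difference of the two species decays quickly in $\R^3$ without any $L^1_x$ assumption, and suggested that this should extend to the VPB system.

For smoothing in the Boltzmann equation we refer to \cite{ADVW,AMUXY10,AMUXY11}, and for the VPB system to \cite{DengHard,Deng}. Chen-Li-Xu \cite{CLX} obtained sharp Gevrey smoothing for the Boltzmann equation with $\gamma\ge0$ by time-dependent vector fields; see \cite{CXX} for the Landau equation with soft potentials.

\subsection{Reformulation}
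Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F_\pm=\mu+\mu^{1/2}f_\pm$. Put
\[
f=(f_+,f_-),\quad u=f_++f_-,\quad z=f_+-f_-,\quad\rho=\int z\mu^{1/2}dv,\quad j=\int zv\mu^{1/2}dv.
\]
We conjugate both the collision operator and the velocity gradient by $\mu^{1/2}$:
\begin{gather*}
\T(g,h)=\mu^{-1/2}Q(\mu^{1/2}g,\mu^{1/2}h)=\iint B\mu_*^{1/2}(g'_*h'-g_*h)\,d\sigma dv_*,\\
A=\mu^{-1/2}\na_v\,\mu^{1/2}=\na_v-\frac v2 .
\end{gather*}
Then \eqref{vpb} becomes
\begin{equation}\label{eq}
\cP_\pm f_\pm=\T(u,\mu^{1/2})\pm E\cdot v\mu^{1/2},\qquad E=-\na_x\phi,\quad-\Delta_x\phi=\rho,\qquad f|_{t=0}=f_0,
\end{equation}
where
\[
\cP_\pm g=\pa_tg+v\cdot\na_xg\pm E\cdot Ag-\T(2\mu^{1/2}+u,g).
\]
The operators $A_i$ commute with one another. Since $Q$ is translation invariant,
\begin{equation}\label{leibniz}
A_i\T(g,h)=\T(A_ig,h)+\T(g,A_ih).
\end{equation}
Conservation of charge, $\pa_t\rho+\na_x\cdot j=0$, gives
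\begin{equation}\label{field}
\pa_t\phi=\Delta_x^{-1}\na_x\cdot j,\qquad\pa_tE=-\na_x\Delta_x^{-1}\na_x\cdot j.
\end{equation}
We also use the symmetric operators $\cL_1g=-\T(\mu^{1/2},g)$ and $\cL g=\cL_1g-\T(g,\mu^{1/2})$, and the orthogonal projection $P$ of $L^2_v$ onto $\ker\cL=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\mu^{1/2}$.

\subsection{Notations}
We write $|\cdot|_2$ and $(\cdot,\cdot)_v$ for the norm and inner product of $L^2_v$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for those of $L^2_{x,v}$ or $L^2_x$. Small positive constants are denoted by $\lambda$. We set $\jp v=(1+|v|^2)^{1/2}$ and $\pa^\al_\beta=\pa_x^\al\pa_v^\beta$. The space $L^2_D$ carries the norm of \cite{AMUXY12},
\begin{equation}\label{Dnorm}
|g|_D^2=\iiint B\Big(\mu_*(g'-g)^2+g_*^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\Big)\,d\sigma dv_*dv .
\end{equation}
Let $\|g\|_D=\|g\|_{L^2_xL^2_D}$, and let $|\cdot|_{D'}$ and $\|\cdot\|_{D'}$ be the dual norms. Three exponents are fixed throughout:
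\[
\omega=-\frac\gamma2-s\ge0,\qquad\kappa=1-\frac\gamma{2s},\qquad m_0=2\kappa+4\omega .
\]
For $\nu=(\al,\beta)$ let $X^\nu=\pa_x^\al A^\beta$. For $m\ge K\kappa$ define
\begin{align*}
\cH_{K,m}(f,E)&=\|E\|^2+\sum_{|\nu|\le K}\|\jp v^{m-\kappa|\nu|}X^\nu f\|^2,\\
\D_{K,m}(f,E)&=\cH_{K,m}(f,E)+\sum_{|\nu|\le K}\|\jp v^{m-\kappa|\nu|}X^\nu f\|_D^2 .
\end{align*}
Along a solution these are written $\cH_{K,m}(t)$ and $\D_{K,m}(t)$. As $\kappa\ge1$, replacing $X^\nu$ by $\pa^\al_\beta$ in $\cH_{K,m}$ gives an equivalent quantity.

A \emph{solution} on $[0,T]$ is a distributional solution of \eqref{eq} with $\cH_{2,m_0}\in L^\infty_t$ and $f\in L^2_tH^2_xL^2_D$ on bounded time intervals. The sign of $F_\pm$ plays no role.

\subsection{Main results}
All assertions of \cite[Theorem 1.1]{Deng} will follow from one estimate.

\begin{Thm}\label{main}
Assume \eqref{kernel}. There is $\delta_0>0$, depending only on $B$, such that \eqref{eq} has a unique global solution whenever $\cH_{2,m_0}(0)\le\delta_0^2$. If moreover $K,k\ge0$ are integers, $m\ge\max\{m_0,K\kappa\}$ and $\cH_{0,m+3k\kappa}(0)\le R$, then for every $\tau>0$,
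\begin{equation}\label{mainest}
\sup_{t\ge\tau}\cH_{K,m}(\pa_t^kf,\pa_t^kE)\le C_{\tau,K,k,m,R}\,\cH_{0,m+3k\kappa}(0).
\end{equation}
\end{Thm}

To state Deng's theorem, fix $K\ge4$ and define, as in \cite{Deng},
\begin{gather*}
p=1-\gamma-\frac{2\gamma(1-s)}s,\qquad q=1-\frac{2\gamma}s,\qquad w_l(\al,\beta)=\jp v^{l+Kp-p|\al|-q|\beta|},\\
\E_{4,l}=\sum_{|\al|\le4}\|\pa^\al E\|^2+\sum_{|\al|+|\beta|\le4}\|w_l(\al,\beta)\pa^\al_\beta f\|^2 .
\end{gather*}
Thus $\E_{4,l}(0)$ is equivalent to the initial value of the time-weighted energy $\E_{K,l}$ of \cite{Deng}, whose terms of order above four vanish at $t=0$.

\begin{Coro}[{\cite[Theorem 1.1]{Deng}}]\label{deng}
Assume \eqref{kernel}. Let $K\ge4$, $l\ge0$, $|\al|+|\beta|\le K$ and $0<\tau<T\le\infty$. Let $(f,E)$ be a solution on $[0,T]$; any distributional solution with locally bounded $\E_{4,l}$ is one.

\smallskip\noindent
(1) If $\epsilon_1=\E_{4,l}(0)^{1/2}$ is small enough, then
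\begin{equation}\label{d1}
\sup_{\tau\le t\le T}\big(\|w_l(\al,\beta)\pa^\al_\beta f\|^2+\|\pa^\al\na_x\phi\|^2\big)\le C_{\tau,K,l}\,\epsilon_1^2 .
\end{equation}

\noindent
(2) Suppose that $\E_{4,l'}(0)$ is small enough for some $l'\ge0$, and that
\begin{equation}\label{moments}
\|\jp v^nf_0\|\le C_n<\infty\quad\text{for all }n>0.
\end{equation}
Then $f$ is $C^\infty$ in $(t,x,v)$ for $t>0$, and for every $k\ge0$,
\begin{equation}\label{d2}
\sup_{\tau\le t\le T}\big(\|w_l(\al,\beta)\pa^\al_\beta\pa_t^kf\|^2+\|\pa^\al\pa_t^k\na_x\phi\|^2\big)\le C_{\tau,k,K,l},
\end{equation}
where the constant also depends on one of the $C_n$.

\smallskip\noindent
(3) The constants and the smallness thresholds are independent of $T$, and $T=\infty$ is allowed.

\smallskip\noindent
(4) Given $k\ge0$, if $\E_{4,l+3k\kappa}(0)$ is small enough, then \eqref{d1} and \eqref{d2} hold without \eqref{moments}, again uniformly in $T\le\infty$.
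\end{Coro}

In \cite{Deng}, parts (1)--(3) assume \eqref{moments} on all of $[0,T]$. Parts (3) and (4) also require more weight, and smallness of $E_0$ in $L^1_x$ and of $f_0$ in a weighted $L^2_vL^1_x$ norm. None of this is needed here. The weight index in (4) is written $C_{K,l}$ in \cite{Deng}, but the induction on $k$ there uses up weight at each step. Remark \ref{sharp} shows that this index must depend on $k$.

The proof rests on three observations.

First, we differentiate with $A$ instead of $\na_v$. By \eqref{leibniz} this creates no new collision operators, and $A$ commutes with the force term. The analogue of \eqref{leibniz} for the Landau operator is used by Li-Xu \cite{LX}.

Second, following Chen-Li-Xu \cite{CLX}, we use the fields $\psi'(t)A_i+\psi(t)\pa_{x_i}$. Their commutator with free transport is $\psi''A_i$, which contains no $x$-derivative and is controlled by interpolation with the collisional dissipation. Two choices of $\psi$ recover both $A_i$ and $\pa_{x_i}$. This replaces the symbolic calculus of \cite{Deng}.

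Third, the resulting smoothing estimate starts from a weighted $L^2$ norm, so only that norm has to be bounded for large time. For this we use Wang's splitting \cite{Wang} into $u$ and $z$. Derivatives are estimated only on unit time intervals, where Gronwall's inequality suffices.

Section \ref{sec2} contains the collision estimates and the $L^2$ theory. Section \ref{sec3} proves the smoothing estimate and the main results.

\section{Preliminaries}\label{sec2}

The next lemma collects the results on the collision operator that we quote.

\begin{Lem}\label{known}
Assume \eqref{kernel}. Then
\begin{gather}
|\jp v^{\gamma/2}g|_{H^s}+|\jp v^{-\omega}g|_2\lesssim|g|_D\lesssim|\jp v^{-\omega}g|_{H^s},\label{norms}\\
|(I-P)g|_D^2\lesssim(\cL g,g)_v\le2(\cL_1g,g)_v\lesssim|g|_D^2,\label{coer}\\
|(\T(f,g),h)_v|\lesssim|f|_2|g|_D|h|_D.\label{tri}
\end{gather}
Replacing $\mu$ by a positive power of $\mu$ in \eqref{Dnorm} gives an equivalent norm.
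\end{Lem}

The bounds \eqref{norms} and \eqref{coer} are \cite[Propositions 2.2 and 2.1]{AMUXY12}. For \eqref{tri} see \cite[Theorem 2.1]{GS} and \cite{AMUXY13}; it is recorded in this form and range in \cite[Appendix]{MS}. For the last assertion see \cite[Section 2]{AMUXY12} and \cite[Section 2]{AMUXY11}.

We note two consequences. First, $\int b\min\{1,\theta^2r^2\}d\sigma\lesssim r^{2s}$ and $\int|v-v_*|^{\gamma+2s}\mu_*dv_*\lesssim\jp v^{-2\omega}$. Hence \eqref{Dnorm} and \eqref{norms} give
\begin{equation}\label{mult}
|\chi g|_D\lesssim\|\chi\|_{W^{1,\infty}}|g|_D .
\end{equation}
In particular, weights may be lowered inside $|\cdot|_D$. Second,
\begin{equation}\label{coer1}
(\cL_1g,g)_v\gtrsim|g-(g,\mu^{1/2})_v\,\mu^{1/2}|_D^2 .
\end{equation}
Indeed, $(\cL_1g,g)_v=\frac12\iiint B\mu\mu_*(h'-h)^2$ with $h=\mu^{-1/2}g$, so its square root is a seminorm. By \eqref{coer} this seminorm controls $|(I-P)g|_D$, and hence also its own value at $Pg$. On the finite-dimensional space $\ker\cL$ it vanishes only on multiples of $\mu^{1/2}$. This proves \eqref{coer1}.

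We now insert weights, by a variant of the commutator estimates of \cite{AMUXY12}. It matters that $\lambda_0$ below does not depend on the weight.

\begin{Lem}\label{weight}
Let $n\ge0$ and $w=\jp v^n$. Then
\begin{equation}\label{wtri}
|w\T(f,g)|_{D'}\le C_n|f|_2|wg|_D .
\end{equation}
There are $\lambda,\lambda_0>0$, independent of $n$, such that for $|f|_2\le\lambda_0$,
\begin{equation}\label{wcoer}
-(\T(2\mu^{1/2}+f,g),w^2g)_v\ge\lambda|wg|_D^2-C_n|\jp v^{-\omega}g|_2^2 .
\end{equation}
\end{Lem}

\begin{proof}
Put $G=wg$ and $\mathcal C=(w\T(f,g)-\T(f,G),h)_v$. We claim that
\begin{equation}\label{comm}
|\mathcal C|\le C_n|f|_2\,|\jp v^{\gamma/2}G|_{H^{3s/4}}\,|h|_D .
\end{equation}
With \eqref{tri} this gives \eqref{wtri}. By \eqref{norms} and interpolation, first in the regularity and then in the weight,
\[
|\jp v^{\gamma/2}G|_{H^{3s/4}}+|PG|_D\le\eta|G|_D+C_{n,\eta}|\jp v^{-\omega}g|_2\qquad(\eta>0).
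\]
So \eqref{wcoer} follows from \eqref{comm} with $h=G$, and from \eqref{coer} and \eqref{tri} applied to $G$.

It suffices to prove \eqref{comm} for Schwartz functions. Exchanging pre- and post-collisional velocities gives
\[
\mathcal C=\iiint B(\mu'_*)^{1/2}\Big(\frac{w'}w-1\Big)f_*G\,\big[(h'-h)+h\big]=:\mathcal C_1+\mathcal C_2 .
\]
Let $r=|v-v_*|$ and $\hat r=r/\jp r$. We have $|v'-v|=r\sin(\theta/2)$ and $v'-v\perp v-v'_*$. As $\theta\le\pi/2$, every $\bar v$ on the segment $[v,v']$ satisfies $r/\sqrt2\le|\bar v-v'_*|\le r$. Thus $\jp{\bar v}$ and $\jp r$ are comparable up to a factor $C\jp{v'_*}$. With $\ell=(v'-v)\cdot\na w(v)/w(v)$, Taylor's formula yields
\[
\Big|\frac{w'}w-1\Big|\lesssim\theta\hat r\jp{v'_*}^{C_n},\qquad
\Big|\frac{w'}w-1-\ell\Big|\lesssim\theta^2\hat r^2\jp{v'_*}^{C_n},\qquad
|\ell|\lesssim\theta\hat r\min\{\jp{v_*},\jp{v'_*}\}.
\]
We shall use Hardy's inequality $\int|v-v_*|^{-2a}H^2dv\lesssim|H|_{H^a}^2$ for $0\le a<3/2$.

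By \eqref{kernel}, $\gamma+2>-3s/2$, so $r^\gamma\hat r^2\lesssim\jp r^\gamma(1+r^{-3s/2})$. The Cauchy-Schwarz inequality gives
\[
|\mathcal C_1|^2\lesssim\iiint B(\mu'_*)^{1/2}(h'-h)^2\ \iint(1+r^{-3s/2})f_*^2\jp v^\gamma G^2 .
\]
The last assertion of Lemma \ref{known} and Hardy's inequality bound $\mathcal C_1$ as in \eqref{comm}.

For $\mathcal C_2$ put $\tilde\mu=\mu_*+\mu'_*$. Since $|(\mu'_*)^{1/2}-\mu_*^{1/2}|\lesssim(\theta r)^s\tilde\mu^{1/4}$,
\[
\Big|(\mu'_*)^{1/2}\Big(\frac{w'}w-1\Big)-\mu_*^{1/2}\ell\Big|\lesssim\theta^{1+s}\,\hat r\jp r^s\tilde\mu^{1/8}.
\]
The average of $v'-v$ over the azimuth of $\sigma$ is $-\sin^2(\theta/2)(v-v_*)$, so the average of $\mu_*^{1/2}\ell$ is $O(\theta^2\hat r\mu_*^{1/8})$. Separating $r\ge1$ from $r\le1$, we get
\[
|\mathcal C_2|\lesssim\iiint b\,\theta^{1+s}\tilde\mu^{1/16}\jp v^{\gamma+s}|f_*Gh|+\iint_{r\le1}r^{\gamma+1}\jp v^\gamma|f_*Gh| .
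\]
Here $\int b\,\theta^{1+s}d\sigma<\infty$, and $\iint b\,\theta^{1+s}\tilde\mu^{1/8}d\sigma dv_*\lesssim1$ uniformly in $v$. For the part containing $\mu'_*$, use the change of variable $v_*\mapsto v'_*$ of \cite{ADVW}: its Jacobian is $(1+\cos\theta)/8$, and $\sigma$ makes the angle $\theta/2$ with $v-v'_*$. By Cauchy-Schwarz in $(v_*,\sigma)$, the first integral is therefore at most $C|f|_2|\jp v^{\gamma/2}G|_2|\jp v^{-\omega}h|_2$. The second is at most
\[
\Big(\iint_{r\le1}r^{2(\gamma+1+s)}\jp v^\gamma G^2\Big)^{1/2}\Big(\iint r^{-2s}f_*^2\jp v^\gamma h^2\Big)^{1/2}\lesssim|\jp v^{\gamma/2}G|_2\,|f|_2\,|\jp v^{\gamma/2}h|_{H^s},
\]
because $\gamma+1+s>\gamma+2s>-3/2$. This proves \eqref{comm}.
\end{proof}

In the variable $x$ we use the following Sobolev inequalities, valid also for functions with values in a Hilbert space:
\begin{gather}
\|h\|_{L^3}^2\lesssim\|h\|\|\na h\|,\qquad\|h\|_{L^6}\lesssim\|\na h\|,\qquad\|h\|_{L^\infty}^2\lesssim\|\na h\|\|\na^2h\|,\label{sob}\\
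\|\,|g|\,|h|\,\|\lesssim\|g\|_{H^{2-i}}\|h\|_{H^i}\qquad(i=0,1,2).\label{prod}
\end{gather}
In the variable $v$ we use, with $\vartheta=1/(1+s)\in(\frac12,1)$,
\begin{equation}\label{interp}
\|\jp v^nA_ig\|\le C_n\|\jp v^nA_ig\|_D^\vartheta\,\|\jp v^{n+\kappa}g\|^{1-\vartheta}.
\end{equation}
To prove it, apply $|G|_2\le|G|_{H^s}^\vartheta|G|_{H^{-1}}^{1-\vartheta}$ to the pieces of $G$ in a smooth partition of unity at unit scale, and sum by H\"older's inequality. Since $\vartheta\gamma/2+(1-\vartheta)(\kappa-1)=0$, this gives
\[
|G|_2\lesssim|\jp v^{\gamma/2}G|_{H^s}^\vartheta\,|\jp v^{\kappa-1}G|_{H^{-1}}^{1-\vartheta}.
\]
Now take $G=\jp v^nA_ig$, use \eqref{norms}, and integrate in $x$.

To construct solutions and justify differentiation, we shall replace $\cP_\pm$ in \eqref{eq} by
\[
\cP^\ve_\pm=\cP_\pm+\ve\cN,\qquad\cN=-\Delta_v+\tfrac14|v|^2-\tfrac32\ge0,\qquad0\le\ve\le1 .
\]
We call this the \emph{$\ve$-problem}. As $\cN\mu^{1/2}=0$, \eqref{field} still holds. Direct computation gives
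\begin{equation}\label{N}
\begin{gathered}
X^\nu\cN=(\cN-|\beta|)X^\nu,\qquad(\cN g,w^2g)_v=(\cN(wg),wg)_v-|g\na w|_2^2,\\
|AG|_2^2=|\na_vG|_2^2+\tfrac14|vG|_2^2+\tfrac32|G|_2^2=(\cN G,G)_v+3|G|_2^2 .
\end{gathered}
\end{equation}
We work under the \emph{a priori} assumption
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\cH_{2,m_0}(t)\le\delta^2,
\end{equation}
where $\delta\in(0,1)$ is small and depends only on $B$. Since $\|\na_xE\|=\|\rho\|$, it implies
\[
\|u\|_{L^\infty_xL^2_v}+\|E\|_{H^3}+\|\phi\|_{L^\infty}\lesssim\delta .
\]
Splitting frequencies gives $\int|\xi|^{-1}|\hat h|\,d\xi\lesssim\|h\|^{3/4}\|\na^2h\|^{1/4}$. Hence, by \eqref{field},
\begin{equation}\label{Theta}
\Theta(t):=\|\pa_t\phi\|_{L^\infty}+\|E\|_{L^\infty}\lesssim\|z\|^{3/4}\|\na_x^2z\|^{1/4}\lesssim\delta .
\end{equation}

The basic energy inequality uses the weight $e^{\pm\phi}$ of Guo \cite{Guo12}.

\begin{Lem}\label{energy}
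Let $f$ solve the $\ve$-problem and satisfy \eqref{apriori}. Let $w=\jp v^n$ with $n\ge0$. Suppose that $\cP^\ve_\pm g=S_1+S_2$, with $wg\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}L^2_D$ and with $\|\na_vg\|$, $\|wS_1\|_{D'}$, $\|wS_2\|$ in $L^2_t$. Then, in the time-integrated sense,
\begin{multline*}
\ddt\|e^{\pm\phi/2}wg\|^2+\lambda\|wg\|_D^2\\
\le C_n\Big((\ve+\Theta)\|wg\|^2+\|\jp v^{-\omega}g\|^2+\|wS_1\|_{D'}^2+\|wS_2\|\|wg\|\Big).
\end{multline*}
\end{Lem}

\begin{proof}
Pair the equation with $e^{\pm\phi}w^2g$. Since
\[
e^{\pm\phi/2}(\pa_t+v\cdot\na_x\pm E\cdot A)g=\big(\pa_t+v\cdot\na_x\pm E\cdot\na_v\mp\tfrac12\pa_t\phi\big)(e^{\pm\phi/2}g),
\]
the first-order terms give $\frac12\ddt\|e^{\pm\phi/2}wg\|^2+O(\Theta\|wg\|^2)$. By \eqref{N}, the term $\ve\cN$ contributes at least $-C_n\ve\|wg\|^2$. Apply \eqref{wcoer} at each $x$, and Young's inequality to $S_1$.

To justify the pairing, replace $w$ by $\chi_Rw$, where $\chi_R=\chi(v/R)$ is a cutoff. The function $e^{\pm\phi/2}\chi_Rwg$ lies in $L^2_{t,x}H^1_v$ and has bounded support in $v$, so its energy identity follows by mollifying in $x$. Let $R\to\infty$ before applying \eqref{wcoer}. The collision and source terms converge because $\chi_R^2wg\rightharpoonup wg$ in $L^2_{t,x}L^2_D$, by \eqref{mult}.
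\end{proof}

The last lemma of this section is the only estimate we need for large time.

\begin{Lem}\label{uniform}
Let $f$ be a solution of \eqref{eq} on $[0,T]$ satisfying \eqref{apriori}. Let $m\ge m_0$ and assume $\jp v^mf\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}L^2_D$. Then, with $C_m$ independent of $T$,
\[
\sup_{0\le t\le T}\cH_{0,m}(t)\le C_m\cH_{0,m}(0).
\]
\end{Lem}

\begin{proof}
Subtracting and adding the two equations in \eqref{eq} gives
\begin{align}
\pa_tz+v\cdot\na_xz-2E\cdot v\mu^{1/2}+2\cL_1z&=\T(u,z)-E\cdot Au=:S,\label{z}\\
\pa_tu+v\cdot\na_xu+2\cL u&=\T(u,u)-E\cdot Az.\label{u}
\end{align}

{\bf Step 1. Decay of the field.} We follow the idea of \cite{Wang}. Put $z^\perp=z-\rho\mu^{1/2}$ and
\[
\cZ=\|z^\perp\|_D+\|\rho\|+\|E\|\approx\|z\|_D+\|E\|_{H^1}.
\]
Recall that $m_0-2\kappa=4\omega$. By \eqref{tri}, \eqref{prod} and \eqref{apriori},
\begin{equation}\label{S}
\|S\|_{D'}+\|\jp v^{4\omega}E\cdot Au\|\lesssim\delta\cZ .
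\end{equation}
By \eqref{field}, $2(E,j)=-\ddt\|E\|^2$. Pairing \eqref{z} with $z$ and using \eqref{coer1}, we get
\[
\ddt\big(\|z\|^2+2\|E\|^2\big)+\lambda\|z^\perp\|_D^2\lesssim\delta\cZ^2 .
\]
The moment of \eqref{z} against $v\mu^{1/2}$ reads
\[
\pa_tj+\na_x\rho-2E=-\na_x\cdot(z^\perp,v\otimes v\,\mu^{1/2})_v+(S-2\cL_1z^\perp,v\mu^{1/2})_v .
\]
Pair it with $-E$. As $\na_x\cdot E=\rho$ and $\|\pa_tE\|\le\|j\|\lesssim\|z^\perp\|_D$,
\[
-\ddt(j,E)+\|\rho\|^2+2\|E\|^2\lesssim(\|z^\perp\|_D+\delta\cZ)\cZ .
\]
Take $\eta$ small and then $\delta$ small. Then $\cG_0=\|z\|^2+2\|E\|^2-\eta(j,E)$ is equivalent to $\|z\|^2+\|E\|^2$, and $\cG_0'+\lambda\cZ^2\le0$.

For $i=1,2,3$, pair \eqref{z} with $\jp v^{2i\omega}z$. By \eqref{wcoer}, \eqref{S} and \eqref{norms},
\[
\ddt\|\jp v^{i\omega}z\|^2+\lambda\|\jp v^{(i-1)\omega}z\|^2\lesssim\cZ^2 .
\]
For small $\eta'$, the functionals $\cG_i=\cG_0+\eta'\|\jp v^{i\omega}z\|^2$ therefore satisfy $\cG_i'+\lambda\cG_{i-1}\le0$ with a common $\lambda$. Hence $\sum_{i=0}^3\frac{(\lambda t)^i}{i!}\cG_{3-i}$ is nonincreasing, which trades weights for decay as in \cite{SG}. With \eqref{Theta} we obtain
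\begin{equation}\label{decay}
(1+t)^3\big(\|z\|^2+\|E\|_{H^1}^2\big)+\int_0^t\cZ^2\lesssim\cH_{0,m_0}(0),\qquad\Theta(t)\lesssim(1+t)^{-9/8}.
\end{equation}

{\bf Step 2. The sum of the species.} We use a compensating functional in the spirit of \cite{Kawashima,DS}. Let $\Lambda=(1-\Delta_x)^{1/2}$, $u^\perp=(I-P)u$, and
\begin{gather*}
V=\Lambda^{-1}Pu=\big(a+b\cdot v+c(|v|^2-3)\big)\mu^{1/2},\qquad W=\Lambda^{-1}u^\perp,\\
\cQ=\|u^\perp\|_D+\|\na_xV\|,\qquad\cJ=\|u^\perp\|_D+\delta\cQ+\|E\|_{H^1}.
\end{gather*}
Since $u-V=u^\perp+(\Lambda-1)V$, we have $\|u-V\|_D+\|V\|_{L^6_xL^2_v}\lesssim\cQ$. Writing $\T(u,u)=\T(u,u-V)+\T(u,V)$ gives $\|\T(u,u)\|_{D'}\lesssim\delta\cQ$. Also $\|E\cdot Az\|\lesssim\|E\|_{H^1}$ and $P\T(u,u)=0$. So \eqref{u} and \eqref{coer} give
\begin{equation}\label{uen}
\ddt\|u\|^2+\lambda\|u^\perp\|_D^2\lesssim\delta\cQ^2+\|E\|_{H^1}\|u\| .
\end{equation}
Applying $\Lambda^{-1}$ to \eqref{u} yields
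\[
\pa_t(V+W)+v\cdot\na_xV=-v\cdot\na_xW+\Lambda^{-1}\big(\T(u,u)-2\cL u^\perp-E\cdot Az\big).
\]
The moment of the right side against any polynomial times $\mu^{1/2}$ is $O(\cJ)$ in $L^2_x$, and so is that of $v\cdot\na_xW$. In particular,
\[
\pa_ta+\na_x\cdot b=O(\cJ),\qquad\pa_tb+\na_x(a+2c)=O(\cJ),\qquad\|\pa_tV\|\lesssim\|\na_xV\|+\cJ .
\]
Let $\cI=(W,v\cdot\na_xV)+(b,\na_xa)$. Then $|\cI|\lesssim\|u\|^2$, and integration by parts gives
\[
\cI'=-\|(I-P)v\cdot\na_xV\|^2-\|\na_xa\|^2-2(\na_xc,\na_xa)+\|\na_x\cdot b\|^2+O\big(\cJ^2+\cJ\|\na_xV\|\big).
\]
Now
\[
(I-P)v\cdot\na_xV=\Big(\sum_{i,i'}\pa_ib_{i'}\big(v_iv_{i'}-\tfrac13\delta_{ii'}|v|^2\big)+\na_xc\cdot v\,(|v|^2-5)\Big)\mu^{1/2},
\]
and the square of its norm is $\|\na_xb\|^2+\frac13\|\na_x\cdot b\|^2+10\|\na_xc\|^2$. Since $\|\na_x\cdot b\|\le\|\na_xb\|$, we conclude that $\cI'+\lambda\|\na_xV\|^2\lesssim\cJ^2$.

Add a small multiple of this to \eqref{uen}. For small $\delta$, the quantity $y=\|u\|^2+\eta\cI\approx\|u\|^2$ satisfies
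\[
y'+\lambda\cQ^2\lesssim\|E\|_{H^1}\sqrt y+\|E\|_{H^1}^2 .
\]
By \eqref{decay}, $\|E\|_{H^1}$ is integrable in time, and so
\begin{equation}\label{ubound}
\|u(t)\|^2+\int_0^t\cQ^2\lesssim\cH_{0,m_0}(0).
\end{equation}

{\bf Step 3. Weights.} Let $w=\jp v^m$ and $g_\pm=f_\pm-\frac12V=\frac12(u-V\pm z)$. Then $\|g\|_D\lesssim\cQ+\cZ$. Since $\cL V=0$,
\[
\cP_\pm g_\pm=\T(g_++g_-,\mu^{1/2})+\tfrac12\T(u,V)\pm E\cdot v\mu^{1/2}-\tfrac12(\pa_t+v\cdot\na_x\pm E\cdot A)V=:S_1 .
\]
Use \eqref{wtri}, with $u$ and $E$ in $L^3_x$ and $V$ in $L^6_x$ in the products. This gives $\|wS_1\|_{D'}\le C_m(\|g\|+\cQ+\cZ)$. As $m>\omega$, \eqref{norms} gives $\|g\|\le\eta\|wg\|_D+C_\eta\|g\|_D$ for every $\eta>0$. Lemma \ref{energy} now yields
\[
\ddt\sum_\pm\|e^{\pm\phi/2}wg_\pm\|^2\le C_m\big(\Theta\|wg\|^2+\cQ^2+\cZ^2\big).
\]
Gronwall's inequality, \eqref{decay}, \eqref{ubound} and $\|wV\|\le C_m\|u\|$ finish the proof.
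\end{proof}

\section{Regularity}\label{sec3}

The number $\delta$ is now fixed. The core of the paper is the following local result.

\begin{Thm}\label{local}
There is $\delta_1>0$, depending only on $B$, with the following property. If $\cH_{2,m_0}(0)\le\delta_1^2$, then \eqref{eq} has a solution on $[0,1]$, any other solution with the same data agrees with it on their common interval, and
\begin{equation}\label{loc1}
\sup_{0\le t\le1}\cH_{2,m_0}(t)\le C\cH_{2,m_0}(0)\le\delta^2 .
\end{equation}
If also $m\ge\max\{m_0,K\kappa\}$ and $\cH_{0,m}(0)\le R$, then
\begin{gather}
\sup_{0\le t\le1}\cH_{0,m}(t)+\int_0^1\D_{0,m}\,dt\le C_m\cH_{0,m}(0),\label{loc2}\\
\sup_{\tau\le t\le1}\cH_{K,m}(t)\le C_{\tau,K,m,R}\,\cH_{0,m}(0)\qquad(0<\tau\le1).\label{loc3}
\end{gather}
\end{Thm}

We first prove two \emph{a priori} estimates. In both, $1\le k\le K$, $m\ge\max\{m_0,K\kappa\}$ and $T\le1$. The function $f$ solves the $\ve$-problem on $[0,T]$, satisfies \eqref{apriori}, and has
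\begin{equation}\label{class}
\sum_{|\nu|\le K}\Big(\sup_{0\le t\le T}\|\jp v^{m-\kappa|\nu|}X^\nu f\|^2+\int_0^T\|A(\jp v^{m-\kappa|\nu|}X^\nu f)\|^2dt\Big)<\infty .
\end{equation}
Constants may depend on $K$ and $m$, but not on $\ve$, $T$ or the size of \eqref{class}. We abbreviate
\[
\cH_k=\cH_{k,m},\qquad\D_k=\D_{k,m},\qquad w=\jp v^{m-k\kappa},\qquad\cR_k=\D_k^\vartheta\,\D_{k-1}^{1-\vartheta}.
\]
The remainders will be bounded by $\cR_k$, which is sublinear in $\D_k$.

\begin{Lem}\label{commute}
Let $Y=\sum_{|\nu|=k}c_\nu(t)X^\nu$ with $c_\nu\in C^1$. Then
\begin{multline*}
\ddt\sum_\pm\|e^{\pm\phi/2}wYf_\pm\|^2+\lambda\|wYf\|_D^2\\
\lesssim(1+\D_{k-1})\|wYf\|^2+\|w[\pa_t+v\cdot\na_x,Y]f\|^2+\max_\nu|c_\nu|^2(1+\cH_{k-1})\cR_k .
\end{multline*}
\end{Lem}

\begin{proof}
Put $M_\pm=\mu^{1/2}$ if $k\le2$, and $M_\pm=\mu^{1/2}+f_\pm$ if $k\ge3$. Apply $Y$ to the equation. By \eqref{leibniz} and \eqref{N},
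\[
\cP^\ve_\pm Yf_\pm=[\pa_t+v\cdot\na_x,Y]f_\pm+\T(Yu,M_\pm)+\sum_\nu c_\nu(S_{1,\nu}+S_{2,\nu}),
\]
where $S_{1,\nu}$ collects the remaining collision terms and $S_{2,\nu}$ the remaining field and viscous terms. By \eqref{wtri} and \eqref{sob},
\[
\|w\T(Yu,M_\pm)\|_{D'}^2\lesssim(1+\D_{k-1})\|Yf\|^2,
\]
since $\D_2\le\D_{k-1}$ when $k\ge3$. In view of Lemma \ref{energy}, it remains to show
\begin{equation}\label{rem}
\|wS_{1,\nu}\|_{D'}^2+\|wS_{2,\nu}\|^2\lesssim(1+\cH_{k-1})\cR_k .
\end{equation}
Note that $\D_{k-1}\le(\D_{k-1}\D_k)^{1/2}\le\cR_k$, because $\vartheta>1/2$. Below, $\nu'+\nu''=\nu=(\al,\beta)$.

The linear terms of $S_{1,\nu}$ are multiples of $\T(X^{\nu'}\mu^{1/2},X^{\nu''}f_\pm)$ and $\T(X^{\nu''}u,X^{\nu'}\mu^{1/2})$ with $|\nu''|<k$. By \eqref{wtri} they contribute at most $C\D_{k-1}$. The quadratic terms are multiples of
\[
\T(X^{\nu'}u,X^{\nu''}f_\pm),\qquad1\le|\nu'|\le\max\{2,k-1\}.
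\]
Place the two factors in $L^6_x$ and $L^3_x$ if $|\nu'|=1$, and in $L^2_x$ and $L^\infty_x$ if $|\nu'|\ge2$. In both cases \eqref{wtri}, \eqref{sob} and \eqref{apriori} bound the contribution by $C(\delta^2+\cH_{k-1})(\D_{k-1}\D_k)^{1/2}$.

The terms of $S_{2,\nu}$ are multiples of
\[
\pa^\al E\cdot A^\beta(v\mu^{1/2}),\qquad\ve|\beta|X^\nu f_\pm,\qquad\pa^{\al'}E\cdot AX^{\nu''}f_\pm\quad\text{with }\nu'=(\al',0)\ne0 .
\]
The first contributes at most $C\|E\|_{H^k}^2\lesssim\cH_{k-1}$. The other two contain a factor $A$ acting on $f$, and \eqref{interp} gives
\[
\sum_{|\bar\nu|\le k-1}\|wAX^{\bar\nu}f\|^2\lesssim\cR_k .
\]
This handles the second. For the third, first apply \eqref{prod} with $i=\min\{|\al'|-1,2\}$. Then $|\nu''|+i\le k-1$ and $\|\pa^{\al'}E\|_{H^{2-i}}^2\lesssim\delta^2+\cH_{k-1}$. This proves \eqref{rem}.
\end{proof}

For $0\le t_0\le T$ put $\cM_k(t_0)=\sup_{[t_0,T]}\cH_k+\int_{t_0}^T\D_k\,dt$.

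\begin{Lem}\label{gain}
If $\cM_{k-1}(t_0)\le R$, then
\begin{align}
\cM_k(t_0)&\le C_R\big(\cH_k(t_0)+\cM_{k-1}(t_0)\big),\label{propagate}\\
\cM_k(t_0+\tau)&\le C_R\,\tau^{-6-6/s}\cM_{k-1}(t_0)\qquad(0<\tau\le T-t_0).\label{smooth}
\end{align}
\end{Lem}

\begin{proof}
We may take $t_0=0$. For a finite family of operators $Y$, let
\[
\Phi=\sum_{Y,\pm}\|e^{\pm\phi/2}wYf_\pm\|^2,\qquad\Psi=\sum_Y\|wYf\|_D^2 .
\]
For two families we shall deduce from Lemma \ref{commute} that
\begin{equation}\label{ode}
\Phi'+\lambda\Psi\le C_R(1+\D_{k-1})\Phi+C_R\D_{k-1}.
\end{equation}
Gronwall's inequality then gives
\begin{equation}\label{gron}
\sup_{[0,T]}\Phi+\int_0^T\Psi\,dt\le C_R\big(\Phi(0)+\cM_{k-1}(0)\big).
\end{equation}
Observe that $[v\cdot\na_x,X^\nu]=-\sum_i\beta_i\pa_x^{\al+e_i}A^{\beta-e_i}$ has the same order as $X^\nu$.

{\bf Step 1. Propagation.} Take all $Y=X^\nu$ with $|\nu|=k$. The commutator term in Lemma \ref{commute} is at most $C\Phi$. Also $\D_k\lesssim\Phi+\Psi+\D_{k-1}$, so Young's inequality gives $\cR_k\le\eta(\Phi+\Psi)+C_\eta\D_{k-1}$. This proves \eqref{ode}, and \eqref{gron} gives \eqref{propagate}.

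{\bf Step 2. Smoothing.} Let $N=2+3/s$ and
\[
Z_{n,i}=nt^{n-1}A_i+t^n\pa_{x_i},\qquad n\in\{N,N+1\},\quad i=1,2,3 .
\]
Take all $Y=Z_{n,i}X^\nu$ with $|\nu|=k-1$. Then $\Phi(0)=0$. The identities
\[
t^NA_i=Z_{N+1,i}-tZ_{N,i},\qquad t^{N+1}\pa_{x_i}=(N+1)tZ_{N,i}-NZ_{N+1,i}
\]
show that
\begin{equation}\label{span}
t^{2N+2}\cH_k\lesssim\Phi+\cH_{k-1},\qquad t^{2N+2}\D_k\lesssim\Phi+\Psi+\D_{k-1}.
\end{equation}
Moreover,
\[
[\pa_t+v\cdot\na_x,Z_{n,i}X^\nu]=n(n-1)t^{n-2}A_iX^\nu+Z_{n,i}[v\cdot\na_x,X^\nu].
\]
The last operator is a combination of members of the family, and \eqref{interp} applies to the first. So the last two terms in Lemma \ref{commute} are at most $C\Phi+C_Rt^{2N-4}\cR_k$. We chose $N$ so that $2N-4=\vartheta(2N+2)$. Hence, by \eqref{span},
\[
t^{2N-4}\cR_k=(t^{2N+2}\D_k)^\vartheta\D_{k-1}^{1-\vartheta}\le\eta(\Phi+\Psi)+C_\eta\D_{k-1}.
\]
This proves \eqref{ode}. Now \eqref{gron} and \eqref{span} give \eqref{smooth}.
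\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
{\bf Step 1. The $\ve$-problem.} For $0<\ve\le1$ take the datum $e^{\ve(\Delta_x-\cN)}f_0$, whose field is $e^{\ve\Delta_x}E_0$. All its norms $\cH_{K,m}$ are finite. By \eqref{N} they are at most $C_{K,m}$ times those of $(f_0,E_0)$. These data converge to $(f_0,E_0)$ in $L^2$ as $\ve\to0$.

Fix $K\ge2$ and $m\ge\max\{m_0,K\kappa\}$. Let $\|\cdot\|_*$ be the norm dual to $G\mapsto\|AG\|$. Consider the kinetic Fokker-Planck equation
\[
(\pa_t+v\cdot\na_x+\ve\cN)g=S .
\]
It is solved by its explicit Gaussian kernel for Schwartz data, and by density in general. By \eqref{N} and the energy method, the quantity \eqref{class} for $g$ is at most
\[
C_\ve\sum_{|\nu|\le K}\Big(\|\jp v^{m-\kappa|\nu|}X^\nu g(0)\|^2+\int_0^T\|\jp v^{m-\kappa|\nu|}X^\nu S\|_*^2\,dt\Big),
\]
and $g$ is continuous in time in the corresponding energy norm.

Put all other terms of the $\ve$-problem into $S$, and compute $E$ by integrating \eqref{field} in time. These terms have the form $\T(g,h)$ or $A\cdot(Eh)$ and are linear or bilinear in $(f,E)$. Estimate them by \eqref{leibniz}, \eqref{wtri} and \eqref{prod}, with $i=\min\{|\nu'|,2\}$ when $X^{\nu'}$ falls on the first factor, and use
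\[
\|G\|_D\lesssim\|G\|^{1-s}\|AG\|^s,\qquad\|A_iG\|_*\lesssim\|G\| .
\]
As maps into the above norm for $S$, they have norm $O(T^{(1-s)/2})$. The contraction principle gives a unique solution in the class \eqref{class}, on an interval depending only on $\ve$, $K$, $m$ and $\cH_{K,m}(0)$. It extends as long as $\cH_{K,m}$ stays bounded. Its field is a gradient, and $\na_x\cdot E=\rho$ by conservation of charge.

{\bf Step 2. Bounds uniform in $\ve$.} Suppose \eqref{apriori} holds on $[0,T]$ with $T\le1$. Apply Lemma \ref{energy} to $f_\pm$, and use \eqref{wtri} and $\|\pa_tE\|\lesssim\|f\|$. Gronwall's inequality gives
\[
\cM_0(0)\le C_m\cH_{0,m}(0).
\]
For $m=m_0$, two applications of \eqref{propagate} yield $\cM_2(0)\le C\cH_{2,m_0}(0)$. Choose $\delta_1\le1$ with $C\delta_1^2\le\delta^2/2$. By continuity, the solution with $(K,m)=(2,m_0)$ exists on $[0,1]$ and satisfies \eqref{loc1}.

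For any other $(K,m)$, \eqref{propagate} excludes blow-up of $\cH_{K,m}$, so the same solution satisfies \eqref{class} on $[0,1]$. The bound on $\cM_0(0)$ is \eqref{loc2}. Applying \eqref{smooth} for $k=1,\dots,K$, with time steps $\tau/K$, gives \eqref{loc3}.

{\bf Step 3. Convergence and uniqueness.} Let $f$ and $\tilde f$ be solutions with parameters $\ve,\tilde\ve\in[0,1]$, and assume \eqref{apriori} for $f$ only. With $\cP^\ve_\pm$ built from $f$, the difference $g=\tilde f-f$ satisfies
\[
\cP^\ve_\pm g_\pm=\T(g_++g_-,\mu^{1/2}+\tilde f_\pm)\mp(\tilde E-E)\cdot A(\mu^{1/2}+\tilde f_\pm)+(\ve-\tilde\ve)\cN\tilde f_\pm .
\]
We have $\|\na_x(\tilde E-E)\|+\|\pa_t(\tilde E-E)\|\lesssim\|g\|$ and $\|\cN\tilde f\|^2+\|A\tilde f\|_{H^1_xL^2_v}^2\lesssim\cH_{2,m_0}(\tilde f,\tilde E)$. Put $y=\sum_\pm\|e^{\pm\phi/2}g_\pm\|^2+\|\tilde E-E\|^2$. Lemma \ref{energy} with $w=1$ gives
\[
y'\le C\big(1+\|\tilde f\|_{H^2_xL^2_D}^2\big)y+C|\ve-\tilde\ve|^2,
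\]
where $C$ depends only on $\sup_t\cH_{2,m_0}(\tilde f,\tilde E)$.

By Step 2 the approximate solutions and their fields are therefore Cauchy in $C([0,1];L^2)$. By interpolation they converge in $C([0,1];H^1)$, which suffices to pass to the limit in the equation by \eqref{tri}. The bounds of Step 2 persist by weak lower semicontinuity. Taking $\ve=\tilde\ve=0$ proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1. Global existence.} Take $\delta_0\le\delta_1$. Suppose the solution has been constructed on $[0,n]$, with $\cH_{2,m_0}(i)\le\delta_1^2$ for $i=0,\dots,n-1$. By \eqref{loc1}, \eqref{apriori} holds on $[0,n]$. Apply \eqref{loc3} on $[n-1,n]$ and then Lemma \ref{uniform}:
\[
\cH_{2,m_0}(n)\le C\cH_{0,m_0}(n-1)\le C'\delta_0^2 .
\]
Here $C'$ does not depend on $n$. For small $\delta_0$ the induction continues, so the solution is global. By \eqref{loc1} we may decrease $\delta_0$ so that $\cH_{2,m_0}(t)\le\delta_1^2$ for every $t\ge0$. Theorem \ref{local} can then be started at any time, which also gives uniqueness.

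{\bf Step 2. Derivatives in $x$ and $v$.} By \eqref{loc2}, Lemma \ref{uniform} applies with the weight $m$ on every bounded interval. We may assume $\tau\le1$. For $t\ge\tau$, start \eqref{loc3} at time $t-\tau$ to get
\[
\cH_{K,m}(t)\le C_{\tau,K,m,R}\,\cH_{0,m}(t-\tau)\le C_{\tau,K,m,R}\,\cH_{0,m}(0).
\]
This is \eqref{mainest} for $k=0$.

{\bf Step 3. Derivatives in $t$.} For $w=\jp v^n$ we have $|wh|_2\lesssim|\jp vwh|_{H^{-1}}+|wAh|_{H^{-1}}$. Also $|\cdot|_{H^{-1}}\lesssim|\cdot|_{D'}$ and $|G|_D\lesssim|AG|_2$, by \eqref{norms} and \eqref{N}. So \eqref{leibniz} and \eqref{wtri} give
\[
|w\T(g,h)|_2\le C_n|Ag|_2\sum_{|\beta|\le2}|\jp vwA^\beta h|_2 .
\]
Equations \eqref{eq} and \eqref{field} express $\pa_t(f,E)$ as the sum of a linear and a bilinear function of $(f,E)$. By the last inequality, \eqref{leibniz} and $H^2_x\subset L^\infty_x$, both are bounded from the norm $\cH_{K+3,m+3\kappa}^{1/2}$ to the norm $\cH_{K,m}^{1/2}$ whenever $m\ge K\kappa$.

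Differentiate in $t$ and use induction on $k$. It follows that $\cH_{K,m}(\pa_t^kf,\pa_t^kE)$ is bounded by a polynomial without constant term in $\cH_{K+3k,m+3k\kappa}(f,E)$. Step 2 now gives \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{deng}]
We have $\kappa\le p\le q$. Since $-3<\gamma\le-2s$,
\[
2p-q=1-\frac{2\gamma(1-s)}s\ge5-4s>3-2s>2\omega .
\]
For $|\al|+|\beta|=i\le2$ and any $l\ge0$, the exponent of $w_l(\al,\beta)$ is therefore at least
\[
4p-2q+(2-i)q\ge4\omega+(2-i)\kappa=m_0-i\kappa .
\]
So $\cH_{2,m_0}\le C\E_{4,l}$, with $C$ independent of $K$ and $l$. Likewise $w_l(\al,\beta)\ge1$ for $|\al|\le2$ and $|\beta|\le1$, so $\|f\|_{H^2_xL^2_D}^2\lesssim\E_{4,l}$. Thus a distributional solution with locally bounded $\E_{4,l}$ is a solution in our sense. Under any of the smallness assumptions in the corollary, the given solution is the restriction to $[0,T]$ of the one in Theorem \ref{main}.

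Take $m=l+Kp\ge\max\{m_0,K\kappa\}$. Then $w_l(\al,\beta)\le\jp v^{m-\kappa(|\al|+|\beta|)}$ and $\|\na_x\pa_t^kE\|_{H^{K-1}}\approx\|\pa_t^k\rho\|_{H^{K-1}}$. So the left side of \eqref{d2} is at most a constant times the left side of \eqref{mainest}. Moreover,
\[
\cH_{0,m+3k\kappa}(0)\le\E_{4,l+3k\kappa}(0).
\]
With $R=1$, this proves (1) when $k=0$, and (4) in general. Under \eqref{moments}, the right side of \eqref{mainest} is finite for all $K$, $m$ and $k$. This gives \eqref{d2}, and smoothness follows by Sobolev embedding, which proves (2). Part (3) holds because $T$ does not occur in Theorem \ref{main}.
\end{proof}

\begin{Rem}\label{sharp}
No fixed weight in part (4) gives the uniform bound \eqref{d2} for every $k$. Fix $m\ge m_0$ larger than all weight exponents in the smallness assumption. Let $\zeta\ge0$ be a nonzero smooth function supported in the unit ball, and take
\[
f_{0,+}=f_{0,-}=\epsilon n^{-m}e^{-|x|^2}\zeta(v-ne_1).
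\]
These data have $F_\pm\ge0$ and size $O(\epsilon)$ uniformly in $n$, also in the $L^1_x$ norms of \cite{Deng}. By uniqueness, $f_+=f_-$ and $E=0$ for all time.

Let $\varphi=h(x-tv)\zeta(v-ne_1)$, where $\hat h\ge0$ is smooth, nonzero and supported in $|\xi-e_1|\le1/2$. Put $y(t)=(f_+,\varphi)$. Then $|y(0)|=c\,\epsilon n^{-m}$ with $c>0$. Since $(\pa_t+v\cdot\na_x)\varphi=0$, \eqref{wtri} gives $|y'|\lesssim n^{-m}\D_{0,m}^{1/2}$ on $[0,1]$. By \eqref{loc2} there is $\tau>0$, independent of $n$, with $|y(t)-y(0)|\le|y(0)|/2$ on $[0,2\tau]$.

Take $0\le\chi\in C_c^\infty(\tau,2\tau)$ with integral one. The Fourier transform of $\varphi$ in $x$ depends on $t$ only through $e^{-itv\cdot\xi}$, and $|v\cdot\xi|\gtrsim n$ on its support for large $n$. Integrating by parts $k$ times in $t$ gives
\[
\epsilon n^{-m}\lesssim\Big|\int\chi y\,dt\Big|\le C_{k,\tau}\,n^{-k}\max_{i\le k}\sup_{\tau\le t\le2\tau}\|\pa_t^if\| .
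\]
For $k>m$, the last maximum tends to infinity with $n$.
\end{Rem}

\end{document}
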